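\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Med}{\operatorname{Med}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xt}{\widetilde{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Virtual embeddings of hyperbolic groups]{A Chromatic Obstruction to
Virtual Embeddings of Hyperbolic Groups into Graph Braid Groups and Mapping
Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
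For each $n\ge 2$ we construct a compact special square complex whose
fundamental group is hyperbolic and embeds in a graph braid group on $n$
strands, while none of its finite index subgroups embeds in a graph braid
group on fewer strands or acts freely on a product of fewer than $n$ trees.
Any given mapping class group virtually contains only finitely many of these
groups. The obstruction is a coloring condition on vertex links.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite simple graph $\Delta$ determines a \emph{right-angled Artin group}
$G(\Delta)$, whose generators are the vertices of $\Delta$ and whose
relations say that adjacent vertices commute. A finite graph $\Gamma$ and an
integer $n$ determine a \emph{graph braid group} $B_n\Gamma$, the fundamental
group of the space of $n$-element subsets of $\Gamma$. The integer $n$ is the
number of \emph{strands}. Labelling the points gives the \emph{pure} graph
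braid group $PB_n\Gamma$, a subgroup of finite index.

These two families have the same subgroups. Crisp and Wiest
\cite{CrispWiest} embedded every graph braid group in a right-angled Artin
group. In the other direction, Sabalka \cite{Sabalka} showed that if $\Delta$
can be colored with $n$ colors, then $G(\Delta)$ embeds in a graph braid
group on $n$ strands. It is natural to ask whether strands really have to pay
for colors. An, Oh and Park \cite{AnOhPark} recently proved that $G(\Delta)$
embeds in a two strand graph braid group only if $\Delta$ is bipartite. For
the mapping class group of a fixed surface, Kim and Koberda \cite{KimKoberda}
used the chromatic number to find two-dimensional right-angled Artin groups
that do not embed. Both arguments work with commuting elements of the group
to be embedded.

Many of the most interesting subgroups offer no such elements. By the work of
Haglund and Wise \cite{HaglundWise} and of Agol \cite{Agol}, if a compact
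nonpositively curved cube complex has hyperbolic fundamental group, then that
group \emph{virtually embeds} in a right-angled Artin group: some subgroup of
finite index embeds. By Sabalka's theorem it therefore virtually embeds in a
graph braid group. The right-angled Artin group can be taken to have the
dimension of the cube complex, and one might hope that the number of strands
is also controlled by the dimension, once we are free to pass to finite
covers and to change the cubulation. We show that this fails already in
dimension two, and that every number of strands $n \geq 2$ occurs as the exact
minimum.

\begin{theorem}\label{thm:strands}
For every $n\ge2$ there is a compact special square complex whose fundamental
group $H_n$ is hyperbolic and has the following properties.
\begin{enumerate}[\rm(1)]
\item $H_n$ embeds in $G(\Lambda)$ for a triangle-free $n$-colorable graph
$\Lambda$, and hence in a graph braid group on $n$ strands.
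\item Whenever a finite index subgroup of $H_n$ acts on $n-1$ simplicial
trees, some vertex of their product has a nonamenable stabilizer.
\item $H_n$ does not virtually embed in any graph braid group on fewer than
$n$ strands, nor in any $G(\Delta)$ with $\Delta$ of chromatic number less
than $n$.
\end{enumerate}
\end{theorem}

The trees need not be locally finite, and nothing is assumed about the
distortion of orbits or embeddings. The proof tolerates bounded errors, so it
applies to quasi-trees as well. This gives a hyperbolic counterpart of the
theorem of Kim and Koberda.

\begin{theorem}\label{thm:mcg}
The groups $H_n$ can be chosen so that the following also holds. Let $S$ be a
closed orientable surface with finitely many marked points. For all
sufficiently large $n$, every homomorphism from a finite index subgroup of
$H_n$ to the mapping class group $\Mod(S)$ has nonamenable kernel. In
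particular, no mapping class group virtually contains all hyperbolic groups
that act geometrically on CAT(0) square complexes.
\end{theorem}

Both theorems come from a local criterion, Corollary \ref{cor:criterion}. For
trees it says that if the vertex links of a square complex are large and far
from being $n$-colorable, then its fundamental group cannot act freely on a
product of $n$ trees. A condition on links is inherited by finite covers, and
this is how we reach all finite index subgroups at once.

We compare this with earlier obstructions. Chepoi and Hagen
\cite{ChepoiHagen}, and in dimension two Davies and Petyt
\cite{DaviesPetyt}, use colorings to prevent a given CAT(0) cube complex from
embedding isometrically in a product of trees. Such results do not restrict
the other actions of a group. Jankiewicz \cite{Jankiewicz} and Munro
\cite{Munro} produce two-dimensional hyperbolic groups with no proper action
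on a cube complex of given dimension, but their theorems concern the groups
themselves and not their finite index subgroups. Elsner and Przytycki
\cite{ElsnerPrzytycki} found a square complex group that is not virtually the
group of a compact $\mathcal{VH}$-complex; their example contains
$\mathbb{Z}^2$. Finally, there are obstructions to quasi-isometric embeddings
in products, such as those of Bader, Bensaid and Petyt \cite{BBP}. No
obstruction of that kind can prove Theorem \ref{thm:strands}. The boundary of
$H_n$ has dimension at most one \cite{BestvinaMess}, so $H_n$ embeds
quasi-isometrically in a product of two trees \cite{BDS}.

Several ideas below are borrowed. Proposition \ref{prop:stable} is modelled on
the familiar fact that two commuting groups cannot both act nonelementarily
on one tree. Making a cube complex hyperbolic by sparse local changes is in
the spirit of the branched covers of Gromov and Brady \cite{Brady}, and we
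choose our changes by Erd\H{o}s's deletion method. The passage to mapping
class groups rests on theorems of Bestvina, Bromberg and Fujiwara \cite{BBF},
of Haettel, Hoda and Petyt \cite{HHP}, and of Lang \cite{Lang}.

\section{Preliminaries}\label{sec:preliminaries}

We begin with the standard way of turning colors into trees; compare
\cite{DranishnikovSchroeder}.

\begin{lemma}\label{lem:trees}
Let $Z$ be a connected nonpositively curved cube complex whose edges are
colored with $n$ colors, so that in each square opposite sides have equal
colors and adjacent sides have different colors. Then $\pi_1Z$ acts on $n$
trees so that the action on the vertices of their product is free. In
particular, $PB_n\Gamma$ has such an action, and so does $G(\Delta)$ when
$\Delta$ is $n$-colorable.
\end{lemma}

\begin{proof}
In the universal cover $\widetilde Z$, the hyperplanes of one color are
pairwise disjoint, so they have a dual tree. The vertex set of $\widetilde Z$
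embeds equivariantly and isometrically in the $\ell^1$-product of these $n$
trees. An element that fixes a vertex of the product thus has bounded orbits
in the complete CAT(0) space $\widetilde Z$. It therefore fixes a point of
$\widetilde Z$, and is trivial.

For $G(\Delta)$, take $Z$ to be the Salvetti complex. For $PB_n\Gamma$,
subdivide $\Gamma$ sufficiently and take the discretized configuration space.
This is a nonpositively curved subcomplex of $\Gamma^n$ with fundamental
group $PB_n\Gamma$ \cite{Abrams,PrueScrimshaw}. Color each edge by the strand
that moves along it.
\end{proof}

\begin{convention}\label{conv:complex}
A square complex is nonpositively curved when its vertex links are simple
graphs without triangles. From now on $X$ denotes a finite, connected,
nonpositively curved square complex in which every edge has two distinct
vertices and every square has four. We write $VX$ for its vertex set, $\Xt$
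for its universal cover, and $H$ for $\pi_1X$. A \emph{corner} is a square
together with one of its vertices, or equivalently an edge of a link. A
corner has two \emph{sides}, the edges of the square at that vertex.
\end{convention}

\begin{definition}[Dense links]\label{def:dense}
The complex $X$ is \emph{$(n,\eps,D)$-dense} if
\begin{itemize}
\item every link has at most $D$ vertices, and
\item however the vertices of each link are assigned colors from
$\{1,\dots,n\}$, the links contain at least $\eps D^2|VX|$ monochromatic
edges in total.
\end{itemize}
\end{definition}

Different links are colored independently in this definition. Consequently a
connected finite cover of an $(n,\eps,D)$-dense complex is again
$(n,\eps,D)$-dense.

By a \emph{measure} we always mean a finitely supported nonnegative measure
of total mass at most $1$. The next lemma expresses that the $1$-skeleton of
$\Xt$ is sparse, however large its links may be.

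\begin{lemma}\label{lem:sparse}
Let $H$ act on a set $P$ with amenable stabilizers. Suppose that to each
vertex $v$ of $\Xt$ we assign a measure $\nu_v$ on $P$, with
$\nu_{gv}=g\nu_v$ for $g\in H$. Then
$$\sum_{vx}\ \sum_{p\in P}\min\{\nu_v(p),\nu_x(p)\}\le 2|VX|,$$
where $vx$ runs over one lift of each edge of $X$.
\end{lemma}

\begin{proof}
Call a graph \emph{sparse} if each of its finite subgraphs has at most twice
as many edges as vertices. Orient the edges of $\Xt$ toward a base vertex.
The edges leaving a given vertex span a cube, so there are at most two of
them. Thus $\Xt^{(1)}$ is sparse.

So is its quotient by any amenable subgroup $H'$ of $H$. Indeed, let $E$ be a
finite subgraph of the quotient. Lift its vertices, and translate the lifts
by a F{\o}lner set of size $s$ in $H'$. This gives $s$ vertices for each
vertex of $E$, and they span at least $(1-o(1))s$ edges for each edge of $E$.

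The graph $(\Xt^{(1)}\times P)/H$ is a disjoint union of such quotients, so
it is sparse. The function $\nu[v,p]=\nu_v(p)$ on its vertices has finite
support and sum at most $|VX|$. Apply sparseness to the subgraph spanned by
$\{\nu>\tau\}$, and integrate over $\tau>0$.
\end{proof}

For measures $\mu,\mu'$ on a metric space $Y$ and a number $C\ge0$, the
\emph{overlap} $\ov_C(\mu,\mu')$ is the largest mass of a measure on
$\{(a,b)\in Y\times Y \mid d(a,b)\le C\}$ whose two marginals are at most
$\mu$ and $\mu'$.

When a connected graph is used as a metric space, we identify it with its
vertex set. Let $A$ be a finite nonempty subset of a tree. We write $\hull A$
for the subtree spanned by $A$, and $\Med A$ for the set of medians of
triples from $A$, repetitions allowed. Thus $\Med A$ consists of $A$ and the
vertices of degree at least three in $\hull A$, and $|\Med A|\le2|A|$. The
\emph{projection} of a vertex $t$ to a subtree is the nearest vertex of that
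subtree. Note that the projection of $t$ to $\hull A$ lies in
$\Med(A\cup\{t\})$.

\begin{definition}[Chart]\label{def:chart}
Let $c\ge1$ be an integer. A \emph{$c$-chart} of a connected graph $Y$ is a
surjection $\psi$ from $Y$ onto a simplicial tree such that
$|d(\psi a,\psi b)-d(a,b)|\le c$ for all $a,b\in Y$.
\end{definition}

Part (1) of the following lemma is known; see \cite{Kerr}. We include the
argument because we need the map to be surjective.

\begin{lemma}\label{lem:chart}
Let $Y$ be a connected graph.
\begin{enumerate}[\rm(1)]
\item If $Y$ is quasi-isometric to a tree, then it has a $c$-chart for some
$c$.
\item Let $q\in Y$, and let $A\subset Y$ be finite and nonempty. Each of the
numbers $d(\psi q,\hull\psi A)$ and $d(\psi q,\Med\psi A)$ changes by at most
$3c$ when one $c$-chart $\psi$ is replaced by another.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $a_0\in Y$, and call $d(a_0,a)$ the level of $a$. Declare two
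vertices of level $k$ equivalent if they are joined by a path whose vertices
all have level at least $k$. The level $k-1$ neighbors of the members of one
class are all equivalent. So the classes form a tree, and the quotient map
$\psi$ is a $1$-Lipschitz surjection.

In a quasi-tree there is an integer $\kappa\ge1$ such that any three points
have a center lying within $\kappa$ of every path that joins two of them. If
$a,b$ are equivalent of level $k$, the center of $a_0,a,b$ has level at least
$k-\kappa$. It lies within $\kappa$ of geodesics from $a_0$ to $a$ and to
$b$, and hence within $3\kappa$ of $a$ and $b$. Thus classes have diameter at
most $6\kappa$. For arbitrary $a,b$, follow geodesics toward $a_0$ until they
reach a common class. This gives $d(a,b)\le d(\psi a,\psi b)+6\kappa$.

(2) In a tree, the distance from $t$ to a segment $[a,b]$ is
$\frac12(d(t,a)+d(t,b)-d(a,b))$. A $c$-chart changes this expression by at
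most $3c/2$. The distance to a hull is a minimum of such distances. The
distance to the median of a triple is the maximum of the distances to its
three segments.
\end{proof}

Our examples are obtained by removing squares from a finite cover.

\begin{lemma}\label{lem:perforate}
Let $X_0$ be a finite connected nonpositively curved square complex with
residually finite fundamental group, and let $0<\rho<1$. Then some finite
cover $X_1$ of $X_0$ has a subcomplex $X$, as in Convention
\ref{conv:complex}, such that $X$ contains the $1$-skeleton of $X_1$, omits
at most a proportion $\rho$ of the squares, and has hyperbolic fundamental
group.
\end{lemma}

\begin{proof}
Let the links of $X_0$ have at most $D$ vertices, and choose $k\ge2$ with
$4D^{2k}(1-\rho/2)^{k^2}\le\rho/2$. A \emph{grid} is a subcomplex of $\Xt_0$
isomorphic to a $k\times k$ array of squares. By residual finiteness there is
a connected finite cover $X_1$ in which every edge, square and grid of
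$\Xt_0$ embeds. Let $s$ be the number of squares of $X_1$. A grid is
determined by two adjacent sides of its boundary, so grids have at most
$4sD^{2k}$ distinct images in $X_1$.

Delete each open square of $X_1$ independently with probability $\rho/2$.
Then delete one square from each image of a grid that is still intact. The
expected number of deletions is at most $\rho s$, so some outcome $X$ has at
most this many. The links of $X$ are subgraphs of those of $X_1$, so $X$ is
nonpositively curved.

If $\pi_1X$ were not hyperbolic, $\Xt$ would contain a flat plane
\cite[Theorem III.H.1.5]{BridsonHaefliger}. A flat plane contains every
square whose interior it meets, by invariance of domain, so it is a
subcomplex with the standard tiling. Its map to $X_1$ is locally injective.
This map is a local isometry, because a $4$-cycle in a triangle-free graph is
induced. It therefore lifts to an embedding in $\Xt_0$. Hence $X$ contains
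the image of a grid, a contradiction.
\end{proof}

\section{Obstructions and Corollaries}\label{sec:obstructions}

Suppose that $H$ acts on a tree. We would like to map the vertices of $\Xt$
equivariantly to the tree so that at almost every corner one of the two sides
is collapsed. The edges that are not collapsed would then behave like one
color class. The following proposition achieves a weak form of this, in which
a vertex is sent to a measure and the two measures on a ``collapsed'' edge
overlap. The essential point is that the overlap does not depend on $D$, on
the size of $X$, or on the action.

\begin{proposition}\label{prop:stable}
For every $\eps>0$ and every integer $c\ge1$ there is a number $K=K(\eps,c)$
with the following property. Suppose that the links of $X$ have at most $D$
vertices, and that $H$ acts by automorphisms on a graph $Y$ with a $c$-chart.
Put $C=4000c$. Then there are measures $\mu_v$ on $Y$, indexed by the
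vertices of $\Xt$ and satisfying $\mu_{gv}=g\mu_v$, such that all but at most
$\eps D^2|VX|$ corners of $X$ have a stable side. Here an edge is
\emph{stable} if its lifts $vx$ satisfy $\ov_C(\mu_v,\mu_x)\ge1/K$.
\end{proposition}

We will attach a finite tree to each vertex of $\Xt$, rewarding long common
segments around each square and charging for total length. The charge keeps
the number of leaves bounded. Optimality forces almost every square either to
have a very long common segment, or to have two opposite sides whose trees
end or branch at nearly the same place. Each alternative produces overlap.

\begin{proof}
Put $\ell=100c$, $R=30\ell$ and $L=\lceil256/\eps^2\rceil$.

\smallskip
\emph{Step 1: an optimal system.}
Fix a $c$-chart $\phi:Y\to T$ and a point $a_0\in Y$, and put $r=\phi a_0$.
Choose representatives of the $H$-orbits of vertices of $\Xt$. For a
representative $v$ and $g\in H$, put $\phi_{gv}=\phi\circ g^{-1}$. This gives
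every vertex $u$ of $\Xt$ its own $c$-chart $\phi_u:Y\to T$. Choose points
$o_Q\in Y$ equivariantly for the squares $Q$ of $\Xt$. There is an integer
$B\ge c$ such that $d(\phi_uo_Q,r)\le B$ whenever $u$ is a vertex of $Q$. Put
$N=10^5B$.

A \emph{system} consists of a finite subtree $T_v\subset T$ containing $r$
for each vertex $v$ of $\Xt$, and a point $q_Q\in Y$ with $d(o_Q,q_Q)\le N$
for each square $Q$ of $\Xt$, such that $T_{gv}=T_v$ and $q_{gQ}=gq_Q$. Define
$$F_Q(q)=d(o_Q,q)-2\sum_{u\in Q}d(\phi_uq,T_u),\qquad
\Phi=\sum_QF_Q(q_Q)-\frac{D^2}{L}\sum_v|T_v|.$$
In $F_Q$ the sum is over the four vertices of $Q$. In $\Phi$ the sums are over
orbit representatives, and $|T_v|$ is the number of edges of $T_v$. The
number $L\Phi$ is an integer and is bounded above, so we may fix a system
that maximizes $\Phi$. Whenever we modify a system, we do so equivariantly.
By Convention \ref{conv:complex}, the vertices of a square lie in different
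orbits, and so do the squares at a vertex.

Consider a leaf of $T_v$ other than $r$. Deleting it saves $D^2/L$. It costs
$2$ for each square $Q$ at $v$ such that $\phi_vq_Q$ projects to that leaf,
and nothing for the other squares. So each such leaf is the projection of
$\phi_vq_Q$ for at least $D^2/2L$ squares $Q$. There are at most $D^2/2$
squares at $v$. Hence $T_v$ has at most $L$ leaves other than $r$, and they
lie within $B+N+c$ of $r$.

Choose equivariantly sets $Y_v\subset Y$ that $\phi_v$ maps bijectively onto
$T_v$. Let $A_v\subset Y_v$ correspond to $r$ and the leaves, so that
$T_v=\hull\phi_vA_v$. For an edge $e=uv$, put $A_e=A_u\cup A_v$. Choose
equivariantly an end $u$ of $e$ and a set $\Sigma_e\subset Y$ that $\phi_u$
maps bijectively onto $\Med\phi_uA_e$. Then
\begin{equation}\label{eq:sizes}
|Y_v|\le2LN,\qquad|\Sigma_e|\le8L.
\end{equation}

Call a square $Q$ \emph{long} if $d(o_Q,q_Q)>N-R-c$. Call it \emph{linked} if
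it has opposite sides $e,e'$ with $d(\Sigma_e,\Sigma_{e'})\le C$. Call it
\emph{bad} if it is neither long nor linked. If $e,e'$ are opposite sides of
a bad square, then
\begin{equation}\label{eq:far}
d(\Med\psi A_e,\Med\psi A_{e'})>R\quad\text{for every $c$-chart }\psi.
\end{equation}
Indeed, by Lemma \ref{lem:chart}, a point that $\psi$ sends into
$\Med\psi A_e$ lies within $4c$ of $\Sigma_e$. So a failure of \eqref{eq:far}
would give $d(\Sigma_e,\Sigma_{e'})\le R+9c\le C$. Steps 2--4 show that bad
squares are rare.

\smallskip
\emph{Step 2: exits.}
Once a vertex $v$ has been selected, we work in its chart $\psi=\phi_v$ and
abbreviate
$$S_u=\hull\psi A_u,\qquad M_u=\Med\psi A_u,\qquad M_e=\Med\psi A_e$$
for vertices $u$ and edges $e$. Thus $S_v=T_v$, and $M_u\subset M_e$ if $u$ is
an end of $e$. For $z\in T\setminus T_v$, let $W(z)$ be the set of vertices
whose geodesic to $T_v$ contains $z$. Both $W(z)$ and its complement are
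subtrees. In particular, if $S_u$ meets $W(z)$, then so does $\psi A_u$.

We call $z$ an \emph{exit at $v$} of an edge $vx$ if
\begin{itemize}
\item $d(z,T_v)=\ell$,
\item $S_x$ meets $W(z)$, and
\item the projection of $z$ to $T_v$ is at distance more than $\ell$ from
$M_x$.
\end{itemize}
We claim that \emph{a side $vx$ of a bad square has at most two exits at $v$.}

Suppose that $z_1,z_2,z_3$ are distinct exits, with projections
$p_1,p_2,p_3$. The sets $W(z_i)$ are disjoint. Choose a point of $\psi A_x$ in
each of them, and let $m\in M_x$ be the median of the three points. Then $m$
is also the median of the $z_i$, so it lies in $T_v$ or on one of the
segments $[p_i,z_i]$. Since $d(m,p_i)>\ell$, it lies in $T_v$ and differs
from each $p_i$. The geodesics from $m$ to the $z_i$ therefore begin with
three distinct edges of $T_v$, so $m\in M_v\cap M_x$. This contradicts
\eqref{eq:far} for the two sides of the square adjacent to $vx$.

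\smallskip
\emph{Step 3: improving a bad square.}
Let $Q$ be bad, and write $o=o_Q$ and $q=q_Q$. We claim that \emph{there are a
vertex $v$ of $Q$ and a common exit $z$ at $v$ of the two sides of $Q$ at
$v$, with the following property. If the segment from $T_v$ to $z$ is added
to $T_v$, then $q_Q$ can be rechosen so that $F_Q(q_Q)$ increases by at least
$\ell/2$.}

We will specify $v$ separately in two cases. In both, the vertices of $Q$ are
named $v,x,w,y$ in cyclic order, and we use the notation of Step 2. Put
$\bar q=\psi q$ and
$$f(t)=d(\psi o,t)-2\sum_{u\in Q}d(t,S_u)\qquad(t\in T).$$
By Lemma \ref{lem:chart}, $F_Q$ and $f\circ\psi$ differ by at most
$c+3\cdot2\cdot3c=19c$. This remains true if $T_v=S_v$ is enlarged in both
functions. Since $Q$ is not long, every vertex within $R$ of $\bar q$ is the
image of a point within $N$ of $o$. The maximality of $\Phi$ thus gives
\begin{equation}\label{eq:max}
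f(t)\le f(\bar q)+38c\quad\text{whenever }d(t,\bar q)\le R.
\end{equation}
As $\ell-38c\ge\ell/2$, it suffices to find a common exit such that, after
the enlargement, the new function $f$ exceeds the old value $f(\bar q)$ by at
least $\ell$ at some vertex within $R$ of $\bar q$.

\smallskip
\emph{Case 1: $d(\phi_uq,T_u)\ge2\ell$ for some vertex $u$ of $Q$.}
Choose $v$ to maximize this distance, and let $h=d(\bar q,T_v)$. Then
$d(\bar q,S_u)\le h+3c$ for each vertex $u$ of $Q$. Let $p$ be the projection
of $\bar q$ to $T_v$. On $[p,\bar q]$, let $z$ be the vertex at distance $\ell$
from $p$, and let $z'$ be the vertex at distance $\ell$ from $\bar q$. Then
$\bar q\in W(z')\subset W(z)$.

Suppose that $S_x$ misses $W(z)$. Then all of $W(z)$ projects to a single
vertex $p'$ of $S_x$. The segment $[\bar q,p']$ contains $z$ and has length
at most $h+3c$, so $d(p,p')\le2\ell+3c\le R$. If $S_y$ or $S_w$ missed
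$W(z')$, then three of the four trees would miss it. This would give
$f(z')\ge f(\bar q)+6\ell-2\ell-\ell$, contrary to \eqref{eq:max}. So both
$\psi A_y$ and $\psi A_w$ meet $W(z)$. Projecting these points to $T_v$ and to
$S_x$ respectively, we find that $p\in M_{vy}$ and $p'\in M_{xw}$. This
contradicts \eqref{eq:far}.

Thus $S_x$ meets $W(z)$, and by symmetry so does $S_y$. It follows that
$p\in M_{vx}\cap M_{vy}$. By \eqref{eq:far}, $p$ is at distance more than $R$
from $M_y\subset M_{wy}$ and from $M_x\subset M_{xw}$. So $z$ is a common
exit. Adding $[p,z]$ to $T_v$ increases $f(\bar q)$ by $2\ell$.

\smallskip
\emph{Case 2: $d(\phi_uq,T_u)<2\ell$ for every vertex $u$ of $Q$.}
First use any one chart. By \eqref{eq:far}, each pair of opposite sides of
$Q$ contains a side whose set of medians is more than $15\ell$ from the image
of $q$. Take one such side from each pair. These two sides share a vertex
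$w$, and we let $v$ be the vertex opposite to $w$. In the chart of $v$, Lemma
\ref{lem:chart} shows that $M_{xw}$ and $M_{wy}$ are more than $14\ell$ from
$\bar q$, and that all four trees $S_u$ come within $3\ell$ of $\bar q$.

Let $t_0$ be the projection of $\bar q$ to $\hull\psi A_{xw}$, so that
$d(\bar q,t_0)\le3\ell$. No vertex of this hull within $10\ell$ of $t_0$
belongs to $M_{xw}$. These vertices therefore form a segment $J$ of length
$20\ell$ with midpoint $t_0$, and they all have degree two in the hull. Each
of $S_x$ and $S_w$ meets $J$, and neither has a vertex of degree less than
two on $J$. So both contain $J$. In particular, $t_0$ is the projection of
$\bar q$ to $S_w$, and $J$ is the ball of radius $10\ell$ about $t_0$ in
$S_w$. The same argument for the side $wy$ therefore yields the same $t_0$
and $J$. We conclude that $S_x$, $S_w$ and $S_y$ all contain $J$, and that
$\bar q$ projects to $t_0$ in each of them. Moving from $\bar q$ to $t_0$
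approaches these three trees, so $f(t_0)\ge f(\bar q)$.

At least one half of $J$ leads away from $\psi o$. Write it as
$t_0,t_1,\dots,t_{10\ell}$, and put $h_i=d(t_i,T_v)$. Then $h_0\le5\ell$, and
\eqref{eq:max} gives
\begin{equation}\label{eq:slope}
f(t_i)-f(t_0)=i-2(h_i-h_0)\le38c.
\end{equation}
Hence $h_{10\ell}\ge\ell$. Let $p$ be the projection of $t_{10\ell}$ to $T_v$,
and let $z\in[p,t_{10\ell}]$ be at distance $\ell$ from $p$. Both $S_x$ and
$S_y$ contain the vertex $t_{10\ell}$ of $W(z)$.

Let $t_j$ be the median of $t_0$, $t_{10\ell}$ and $p$. Either $t_j=p$, or
$t_j$ lies on the geodesic from $t_0$ to $T_v$. In both cases
$d(t_j,p)=h_j\le h_0$. So \eqref{eq:slope} gives $f(t_j)\ge f(t_0)$ and
$j\le38c$, whence $d(\bar q,p)\le3\ell+j+h_0\le9\ell$. Thus $p$ is more than
$5\ell$ from $M_x$ and $M_y$, and $z$ is a common exit.

Now add $[p,z]$ to $T_v$. If $h_j\ge\ell$, the value at $t_j$ increases by
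$2\ell$. If $h_j<\ell$, then $z=t_{j+\ell-h_j}$ lies in all four trees. The
new value at $z$ then exceeds the old value at $t_0$ by
$j+\ell-h_j+2h_0\ge\ell$. This proves the claim.

\smallskip
\emph{Step 4: counting bad squares.}
Assign equivariantly to each bad square a pair $(v,z)$ as in Step 3. Fix $v$.
Let $n_z$ be the number of squares assigned to $(v,z)$, and let $k_z$ be the
number of edges at $v$ that are sides of these squares. The link of $v$ is a
simple graph, so $n_z\le k_z^2/2$. By Step 2, $\sum_zk_z\le2D$.

Adding to $T_v$ the segment leading to $z$ costs $\ell D^2/L$. It decreases
no term $F_Q(q_Q)$, and it allows $n_z$ of these terms to increase by
$\ell/2$ each. Since $\Phi$ is maximal, $n_z\le2D^2/L$. The geometric mean of
our two bounds is $n_z\le Dk_z/\sqrt L$, and so $\sum_zn_z\le2D^2/\sqrt L$.
The number of corners of $X$ that belong to bad squares is therefore at most
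\begin{equation}\label{eq:bad}
8D^2|VX|/\sqrt L\le\tfrac12\eps D^2|VX|.
\end{equation}

\smallskip
\emph{Step 5: the measures.}
Write $U(A)$ for the uniform probability measure on a finite set $A$. Define
$$\mu_v=\frac12U(Y_v)+\frac1{2D}\sum_{e\ni v}U(\Sigma_e),\qquad
K=\max\{240cL,\ 32L/\eps\}.$$

We first show that every side of a long square $Q$ is stable. Write $o=o_Q$
and $q=q_Q$, and let $u$ be a vertex of $Q$. Since $F_Q(q)\ge F_Q(o)\ge-8B$,
we have
$$d(\phi_uo,T_u)\le B,\qquad d(\phi_uq,T_u)\le N/2+4B.$$
Let $\gamma$ be a geodesic in $Y$ from $o$ to $q$, and let $i$ be a multiple
of $7c$ in $[N/8,N/4]$. There are at least $N/60c$ such integers. The
projection $t$ of $\phi_u\gamma(i)$ to $[\phi_uo,\phi_uq]$ lies within $2c$ of
$\phi_u\gamma(i)$. Hence
$$d(t,\phi_uo)\ge N/8-3c>B,\qquad d(t,\phi_uq)\ge3N/4-R-4c>N/2+4B.$$
If $t$ were outside $T_u$, it would separate $T_u$ from $\phi_uo$ or from
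$\phi_uq$, and these inequalities forbid that. So $t\in T_u$, and $Y_u$
contains a point within $3c$ of $\gamma(i)$. Different values of $i$ give
different points, and by \eqref{eq:sizes} each has $\mu_u$-mass at least
$1/4LN$. Matching these points for the two ends of a side of $Q$ gives overlap
at least $1/240cL$, as required.

Next, say that a square \emph{supports} one of its sides if the two sides
$e,e'$ adjacent to it satisfy $d(\Sigma_e,\Sigma_{e'})\le C$. Distinct squares
containing an edge $vx$ have distinct other sides at $v$, and also at $x$. By
\eqref{eq:sizes}, each square that supports $vx$ thus contributes at least
$1/16LD$ to $\ov_C(\mu_v,\mu_x)$, and these contributions add. So an edge
supported by at least $\eps D/2$ squares is stable.

Finally, consider a corner that has no stable side and whose square is not
bad. The square is not long, so it is linked, and it therefore supports one
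side of the corner. There are at most $D|VX|/2$ edges in $X$. An unstable edge
is supported by fewer than $\eps D/2$ squares, and it is a side of two corners
of each. So there are at most $\frac12\eps D^2|VX|$ corners of this kind.
Together with \eqref{eq:bad}, this proves the proposition.
\end{proof}

We now apply the proposition to several actions at once.

\begin{corollary}\label{cor:criterion}
Let $X$ be $(n,\eps,D)$-dense. Let $H$ act by automorphisms on graphs
$Y_1,\dots,Y_n$ that have $c$-charts, and give $Y=Y_1\times\dots\times Y_n$ the
maximum metric. Suppose that $H$ acts on a set $P$ with amenable stabilizers,
and that there is an equivariant assignment of subsets $P(a)\subset P$ to the
points $a\in Y$ such that
\begin{itemize}
\item $|P(a)|\le\beta$ for all $a$, and
\item $P(a)\cap P(b)\ne\emptyset$ whenever $d(a,b)\le4000c$.
\end{itemize}
Then
$$D\le D_0(n,\eps,c,\beta):=8\beta\eps^{-1}K(\eps/2n,c)^n.$$
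\end{corollary}

\begin{proof}
Put $K=K(\eps/2n,c)$ and $C=4000c$. Apply Proposition \ref{prop:stable} to
each $Y_i$, with $\eps/2n$ in place of $\eps$, to obtain measures $\mu^i_v$.
Let $E$ be the set of edges of $X$ that are stable for every $i$. Give each
edge outside $E$ a color $i$ for which it is unstable, and color the edges of
$E$ arbitrarily. This colors the vertices of every link. At most
$\frac12\eps D^2|VX|$ monochromatic corners have both sides outside $E$, and at
most $2D|E|$ corners have a side in $E$. Since $X$ is $(n,\eps,D)$-dense,
$$|E|\ge\eps D|VX|/4.$$

Let $\mu_v=\mu_v^1\times\dots\times\mu_v^n$, and let
$\nu_v=\sum_{a\in Y}\mu_v(a)U(P(a))$. If $vx$ is a lift of an edge of $E$, then
$\ov_C(\mu_v,\mu_x)\ge K^{-n}$. Whenever $d(a,b)\le C$, the measures $U(P(a))$
and $U(P(b))$ both give mass at least $1/\beta$ to some common point. It
follows that
$$\sum_{p\in P}\min\{\nu_v(p),\nu_x(p)\}\ge\frac1{\beta K^n}.$$
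Lemma \ref{lem:sparse} now gives $|E|\le2\beta K^n|VX|$. Comparing the two
bounds on $|E|$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:trees}
Let $X$ be $(n,\eps,D)$-dense, with $D>D_0(n,\eps,1,2^n)$. Whenever a finite
index subgroup of $\pi_1X$ acts on $n$ simplicial trees, some vertex of their
product has a nonamenable stabilizer.
\end{corollary}

\begin{proof}
After passing to a finite cover, we may assume that the subgroup is $\pi_1X$.
Let $P$ be the vertex set of the product. Let $Y_i$ be the $i$th tree with
every edge subdivided into $4001$ edges. The identity map is a $1$-chart of
$Y_i$. For $a_i\in Y_i$, let $P_i(a_i)$ be the set of original vertices at
distance at most $4000$ from $a_i$. This set has one or two elements. If
$d(a_i,b_i)\le4000$, then either $[a_i,b_i]$ contains an original vertex, or it
lies inside an original edge. In both cases $P_i(a_i)$ meets $P_i(b_i)$. If
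all stabilizers in $P$ were amenable, the sets $P(a)=\prod_iP_i(a_i)$ would
contradict Corollary \ref{cor:criterion}.
\end{proof}

\begin{example}\label{ex:groups}
We construct the groups $H_n$. Fix $n\ge2$, and let $\Delta$ be a finite
triangle-free graph of chromatic number $n$ \cite{Mycielski}. Let $m$ be its
number of vertices, and put $\eps=1/2m^2$. Choose $d$ so large that $D=2dm$
satisfies
\begin{equation}\label{eq:choice}
D>D_0(k,\eps,c,2^n)\quad\text{for all integers }1\le k\le n-1,\ 1\le c\le n.
\end{equation}
Let $\Delta[d]$ be the graph obtained by replacing each vertex of $\Delta$ by
$d$ pairwise nonadjacent copies, and each edge by a complete bipartite graph.
It has no triangles. The Salvetti complex $X_0$ of $G(\Delta[d])$ is therefore
a nonpositively curved square complex. Its fundamental group is residually
finite, and its vertex link is $\Delta[2d]$, which has $D$ vertices.

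Assign $n-1$ colors to the vertices of $\Delta[2d]$, and choose at random one
copy of each vertex of $\Delta$. The chosen copies always span a monochromatic
edge, and any given edge is chosen with probability $(2d)^{-2}$. So there are
at least $(2d)^2=2\eps D^2$ monochromatic edges.

Apply Lemma \ref{lem:perforate} with $\rho=1/m^2$. The links of the resulting
complex $X$ are copies of $\Delta[2d]$ from which at most
$\rho D^2|VX|/2=\eps D^2|VX|$ edges have been removed in total. Hence $X$ is
$(n-1,\eps,D)$-dense. Since $\pi_1X$ is hyperbolic, $X$ has a finite special
cover $X_n$ by Agol's theorem \cite[Theorem 1.1]{Agol}. This cover is also
$(n-1,\eps,D)$-dense. We set $H_n=\pi_1X_n$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:strands}]
Let $\Lambda$ be the graph whose vertices are the hyperplanes of $X_n$, with
two of them adjacent when they cross. Since $X_n$ is special, $H_n$ embeds in
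$G(\Lambda)$ \cite{HaglundWise}. The map to $X_0$ labels each hyperplane by a
vertex of $\Delta$, and crossing hyperplanes have adjacent labels. So
$\Lambda$ is triangle-free and $n$-colorable. By
\cite[Theorem 1.1]{Sabalka}, $G(\Lambda)$ embeds in a graph braid group on $n$
strands. This proves (1). Part (2) follows from Corollary \ref{cor:trees} and
\eqref{eq:choice}. Part (3) follows from (2) and Lemma \ref{lem:trees}, because
a pure graph braid group has finite index in the full one.
\end{proof}

In particular, Sabalka's bound is attained for $G(\Lambda)$, and a hyperbolic
subgroup already accounts for all of the strands. Recall also that a
\emph{$\mathcal{VH}$-complex} is a square complex whose edges are colored as
in Lemma \ref{lem:trees} with two colors. Applying that lemma and Theorem
\ref{thm:strands} to $H_3$ gives the following.

\begin{corollary}\label{cor:vh}
There is a compact special square complex whose fundamental group is
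hyperbolic, but has no finite index subgroup that embeds in the fundamental
group of a nonpositively curved $\mathcal{VH}$-complex.
\end{corollary}

We turn to mapping class groups. For a metric space $(M,\sigma)$, let
$\mathcal F(M)$ be the set of functions $f:M\to\mathbb R$ such that
$f(g)+f(h)\ge\sigma(g,h)$ for all $g,h\in M$. The metric $\sigma$ is
\emph{coarsely injective} if there is a constant $\delta$ such that each
$f\in\mathcal F(M)$ admits a point $g$ with $\sigma(g,h)\le f(h)+\delta$ for
all $h$. We use three known results.
\begin{enumerate}[(a)]
\item Some finite index subgroup $M$ of $\Mod(S)$ acts isometrically on
finitely many quasi-trees $Y_1,\dots,Y_k$, so that the orbit maps to their
product are quasi-isometric embeddings \cite[Theorem 1.2 and its proof]{BBF}.
\item $\Mod(S)$ has a left-invariant coarsely injective metric $\sigma$ that is
quasi-isometric to a word metric \cite[Theorem A]{HHP}.
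\item For every metric space $M$ there is a map $f\mapsto\hat f$ from
$\mathcal F(M)$ to itself which is $1$-Lipschitz for the supremum distance,
commutes with the isometries of $M$, and satisfies
$\hat f(g)=\sup_h(\sigma(g,h)-\hat f(h))$ for all $g$ \cite[Section 3]{Lang}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:mcg}]
Take $M$ and $Y_1,\dots,Y_k$ as in (a). Replace each $Y_i$ by the graph on its
set of points in which two points are adjacent when their distance is at most
$1$. Then $M$ acts by graph automorphisms. By Lemma \ref{lem:chart}, there is
an integer $c$ such that each $Y_i$ has a $c$-chart. Let $Y$ be the product,
with the maximum metric, and put $C=4000c$.

Since $M$ is coarsely dense in $\Mod(S)$, the metric $\sigma$ of (b) restricts
to a coarsely injective metric on $M$, say with constant $\delta$. Fix
$a_0\in Y$, and choose $\lambda>0$ such that
$\sigma(g,h)\le\lambda d(ga_0,ha_0)+\lambda$ for all $g,h\in M$. For $a\in Y$,
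the function
$$f_a(g)=\lambda d(a,ga_0)+\lambda$$
lies in $\mathcal F(M)$. The map $a\mapsto\hat f_a$ is equivariant and
$\lambda$-Lipschitz. Define
$$P(a)=\{g\in M\mid\hat f_a(g)\le\delta+\lambda C\}.$$
These sets depend equivariantly on $a$. They have diameter at most
$2(\delta+\lambda C)$, so their sizes are bounded by some $\beta$. By coarse
injectivity and (c), for each $a$ there is a $g\in M$ with
$\hat f_a(g)\le\delta$. This $g$ belongs to $P(b)$ whenever $d(a,b)\le C$.

The numbers $k$, $c$ and $\beta$ depend only on $S$. Suppose that $n>k$,
$n\ge c$ and $2^n\ge\beta$. Consider a homomorphism to $\Mod(S)$ from a finite
index subgroup of $H_n$, and let $H$ be the preimage of $M$. Then $H$ is the
fundamental group of a finite cover of $X_n$, and this cover is
$(k,\eps,D)$-dense for the constants of Example \ref{ex:groups}. The group $H$
acts on each $Y_i$ and on $P=M$. Every point stabilizer in $P$ equals the
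kernel of the homomorphism. If this kernel were amenable, Corollary
\ref{cor:criterion} would give $D\le D_0(k,\eps,c,2^n)$, contrary to
\eqref{eq:choice}.
\end{proof}

Only properties (a) and (b) of $\Mod(S)$ were used, so Theorem \ref{thm:mcg}
holds for every finitely generated group that has them.

One family of targets remains outside our results. Sabalka \cite{Sabalka}
asked about reducing the number of strands in embeddings into surface braid
groups. Theorem \ref{thm:strands} is uniform in the graph, but the constants
in Theorem \ref{thm:mcg} depend on the surface. If the genus is allowed to
grow with $n$, can the groups $H_n$ all be virtually embedded in surface braid
groups with a bounded number of strands?

\end{document}
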